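# Surfaceology for Massive Yukawa Theory on the Complete Feynman Fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known loop-integrated curve integral for colored Yukawa theory requires massless fermions and one ordering of the Yukawa vertex, and it sums over $2^L$ assignments of species to the punctures. We show that this sum disappears when the Feynman fan includes both directions of spiral. Every curve is then a definite particle, and the numerator becomes a product. For arbitrary masses, at all loops, genera and multiplicities, we obtain the loop-integrated amplitude from a single $L\times L$ determinant, with all Dirac traces already taken. The construction extends to both vertex orderings, where it needs one integral for planar amplitudes and $2^{2h+b-1}$ integrals at genus $h$ with $b$ color traces. We also prove that the sum over species is #P-hard to evaluate on the usual fan, and we recover a rank-four term that the earlier determinant formula omits.

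## 1 Introduction

Curve integrals [1–3] express a partial amplitude of colored scalars as one integral over a vector space, which the Feynman fan divides into cones corresponding to diagrams. The same geometry has since been applied to pions [5], gluons [6], recursion relations [7] and non-orientable surfaces [8]. Fermions were introduced by De, Pokraka, Skowronek, Spradlin and Volovich [4]. For a Yukawa theory with one vertex ordering, they gave an all-loop integrand and, for massless fields, a loop-integrated formula. Both contain a sum over the $2^{L_0}$ ways of making each of $L_0$ punctures a scalar or a fermion, where $L_0=L$ for planar amplitudes. They asked for a fan on which this sum is unnecessary, and for a loop-integrated formula with massive fermions. We know of no later work that provides either.

In this paper we provide both. A curve can spiral into a puncture in two directions, and one is normally discarded to avoid overcounting [1, 4]. We keep both and let the direction specify the species. For the theory of [4], on every surface, the numerator becomes the product (3.8). Loop integration with arbitrary masses gives (3.11), which is the scalar curve integral with Grassmann-valued corrections to its headlight functions. We also treat the second vertex ordering, which was excluded in [4] because fermion lines then no longer follow color lines.

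Several ingredients have precedents. Our description of the fan uses shear coordinates for measured laminations [9, 10], and the matching of triangles with vertices of the base fatgraph comes from [3]. Dirac traces were written as Pfaffians in [11], and the sign kernel used below is familiar from worldline fermions [12]. Grassmann variables were used to exponentiate numerators in [13]. Parametric numerators of individual diagrams are studied in [14–16].

Section 2 fixes notation. Section 3 defines the theory, establishes the properties of the enlarged fan, and derives the main formulae in subsection 3.3. Section 4 contains examples, and section 5 lists what remains open.

## 2 Surfaceology review

Fix a connected cubic fatgraph $\Gamma$ with $n\ge1$ labeled legs in clockwise order, $V$ vertices, $E$ internal roads and $L$ loops. Shrink the end of each leg to a marked point and each closed color loop to a puncture. This gives a surface $\Sigma$ with genus $h$, $b$ boundary components and $L_0$ punctures, where
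$$L=L_0+2h+b-1 .$$
A triangulation $T$ of $\Sigma$ has $E$ arcs and $V$ triangles, and is dual to a cubic fatgraph. The mapping class group (MCG), which we allow to permute punctures, acts freely on triangulations. Its orbits are the fatgraphs of the partial amplitude.

A *curve* is an arc drawn on $\Gamma$. It is recorded by its word of roads and turns $\mathsf L,\mathsf R$. At a puncture it spirals either counterclockwise, ending in left turns, or clockwise, ending in right turns. Two ends at the same puncture spiral the same way. We write $\bar C$ for the reverse of $C$. The boundary curve $C_{i,i+1}$ only turns left and represents leg $i$. Unless stated otherwise, sums over curves omit boundary curves and count one orientation of each curve.

The $g$-vector of a curve has components
$$g_C^e=\#(\mathsf L\,e\,\mathsf R)-\#(\mathsf R\,e\,\mathsf L). \tag{2.1}$$
The usual fan keeps only counterclockwise spirals and has one cone for each triangulation. The headlight functions $\alpha_C(\boldsymbol t)$ are linear on each cone and obey $\alpha_C(g_{C'})=\delta_{CC'}$. The step function $\Theta_C$ is $1$ where $\alpha_C>0$ and $0$ elsewhere, with $\Theta_C=1$ for boundary curves. The scalar amplitude is [1]
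$$\int d^E\boldsymbol t\;\mathcal K\int\prod_{a=1}^L\frac{d^D\ell_a}{\pi^{D/2}}\;e^{-\sum_C\alpha_C(P_C^2+M^2)}. \tag{2.2}$$
The Mirzakhani kernel $\mathcal K$ is a function of the $\alpha_C$ whose MCG translates add up to $1$.

The momentum $P_C$ flows across $C$ from left to right. Consider the first homology of $\Sigma$, with punctures filled in, relative to the marked points and punctures. For any $T$, this group is generated by the arcs and boundary segments, with one relation per triangle. A conserved flow on one diagram, valued in any abelian group, therefore extends uniquely to all arcs and is conserved on every diagram. In particular,
$$P_C=K_C+\sum_{a=1}^L l_C^a\,\ell_a , \tag{2.3}$$
where $K$ is a fixed flow carrying the external momenta, and the $l^a$ form a basis of the integer flows that vanish on the legs.

For $a\le L_0$ we take $l_C^a=+1$ if $C$ starts at puncture $a$ and $-1$ if it ends there, adding the two if it does both. These flows can be completed to a basis because they are dual to arcs running from the punctures to a marked point.

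## 3 Fermionic curve integrals on the complete fan

We first define the model, then show how the enlarged fan records species and fermion lines, and finally assemble the amplitude.

### 3.1 Massive colored Yukawa theory

Let $\Phi$ be a Hermitian $N\times N$ scalar and $\Psi$ an $N\times N$ Dirac fermion. In Euclidean signature, with $\{\gamma^\mu,\gamma^\nu\}=-2\eta^{\mu\nu}$,
$$\mathcal L=\mathrm{Tr}\Big[\tfrac12(\partial\Phi)^2+\tfrac12M^2\Phi^2+\bar\Psi(m+i\not{\partial})\Psi-g\bar\Psi\Psi\Phi-\tilde g\bar\Psi\Phi\Psi-\tfrac\lambda3\Phi^3\Big]. \tag{3.1}$$
The propagators are $1/(P^2+M^2)$ and $(m+\not{P})/(P^2+m^2)$. A scalar vertex gives $\lambda$. A Yukawa vertex gives $g$ if the fermion turns right and $\tilde g$ if it turns left. Each closed fermion loop gives $-1$. Up to normalization, the theory of [4] is the case $\tilde g=m=M=0$.

We write $d=\mathrm{tr}\,1$. As in dimensional regularization, antisymmetrized products of gamma matrices are traceless. Our derivations match Schwinger integrands diagram by diagram, so the resulting identities hold for the dimensionally regularized amplitudes.

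### 3.2 General features of the fan

**The complete fan.** For $\nu\in\{0,1\}^{L_0}$, let $T^\nu$ denote the arcs of $T$ made to spiral clockwise where $\nu_a=1$ and counterclockwise where $\nu_a=0$. The *complete fan* consists of the cones spanned by the $g$-vectors of all the sets $T^\nu$. From now on, $\boldsymbol t$ is integrated over the union of these cones.

Number the turns of an oriented curve by integers $k$, and let $e_k$ be the road between turns $k-1$ and $k$. Define $\tau_k$, up to a constant, by $\tau_k-\tau_{k-1}=t_{e_k}$. Set
$$\alpha_C(\boldsymbol t)=\max\Big(0,\ \inf_{k\in\mathsf R}\tau_k-\sup_{k\in\mathsf L}\tau_k\Big),\qquad \Delta_a(\boldsymbol t)=\sum_{e\text{ around }a}t_e , \tag{3.2}$$
where roads are counted with multiplicity. Each revolution of a spiral shifts $\tau_k$ by $\pm\Delta_a$, so (3.2) is a finite computation.

Suppose $\boldsymbol t=\sum_{C\in T^\nu}\sigma_Cg_C$ with all $\sigma_C>0$. Then:

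1. $\alpha_C=\sigma_C$ for $C\in T^\nu$, and $\alpha_C=0$ for all other curves.
2. $\nu_a=1$ if $\Delta_a>0$ and $\nu_a=0$ if $\Delta_a<0$, and $\Delta_a$ never vanishes.
3. The triangles of $T$ are in bijection with the vertices of $\Gamma$ as follows. If an oriented curve of $T^\nu$, or a boundary curve, has a given triangle on its right, then $\sup_{k\in\mathsf L}\tau_k$ is attained at exactly one turn, and that turn is made at the triangle's vertex. The three sides of the triangle occupy the three corners of the vertex in cyclic order.

*Proof.* Draw the curves of $T^\nu$ and the boundary curves disjointly on $\Gamma$, without backtracking. Thicken each $C\in T^\nu$ into a band of parallel leaves of width $\sigma_C$. Thicken each boundary curve into a band of infinite width along its color line. Every corner of $\Gamma$ then carries infinite width, supplied by a boundary band or by a spiral.

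A leaf arriving at a vertex has a coordinate $x\in\mathbb R$, its distance to the left of the point where the bands part. It turns left if $x>0$ and right if $x<0$, and it keeps this coordinate through the turn. The parting points at the two ends of a road $e$ are offset by the width of the leaves running $\mathsf Le\mathsf R$ minus the width of those running $\mathsf Re\mathsf L$. By (2.1) the offset is $t_e$. Hence the coordinate of a leaf at its $k$th turn is $x_k=x-\tau_k$, for a constant $x$.

A leaf therefore follows a given word exactly when
$$\sup_{\mathsf L}\tau_k<x<\inf_{\mathsf R}\tau_k .$$
This interval has length $\alpha_C$. If $C\notin T^\nu$, no band follows the word of $C$, so the interval is empty. If $C\in T^\nu$, the interval is one cross-section of its band. It cannot contain a second one, because the word is invariant under no shift and differs from its reverse. This proves 1.

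A leaf spiraling clockwise into $a$ has $x_k<0$ for all large $k$, which forces $\Delta_a\ge0$. If $\Delta_a=0$, the leaf would close up. The counterclockwise case has the opposite signs. This proves 2.

For 3, consider the unthickened curves, which cut out $V$ triangles. Each triangle is assembled from strips between parallel strands and from three-pronged pieces, of which there is one at each vertex of $\Gamma$. A region made only of strips has two sides. So every triangle contains a three-pronged piece, and by counting it contains exactly one. Its sides are the innermost strands at the three corners of that vertex. Finally, a strand is innermost at a left turn exactly when the right edge of its band has $x_k=0$, that is, when $\tau_k$ is maximal among the left turns. ∎

Property 1 recovers $T^\nu$ and the $\sigma_C$ from $\boldsymbol t$. So the cones have disjoint interiors, and each is spanned by a basis. Since (3.2) is an integer at integer points, this basis generates $\mathbb Z^E$. Thus $d^E\boldsymbol t=\prod_{C\in T^\nu}d\alpha_C$ on every cone.

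Any scalar kernel $\mathcal K$ extends to the complete fan. We replace the headlight function of each arc by the sum over its spiral directions, of which at most one lights up.

**Each curve has a definite species.** Fermion parity is a conserved $\mathbb Z_2$-valued flow, so it obeys the analogue of (2.3), with one bit in place of each loop momentum. Fix a $\mathbb Z_2$ flow $\kappa$ that is $1$ on the fermion legs and $0$ on the scalar legs. For $w\in\mathbb Z_2^{2h+b-1}$, define
$$\epsilon_C=\kappa_C+\#\{\text{clockwise spiral ends of }C\}+\sum_{a>L_0}w_a\,l_C^a\pmod 2 . \tag{3.3}$$
We call $C$ fermionic if $\epsilon_C=1$ and scalar otherwise, and we set $m_C=m$ or $M$ accordingly. The species does not depend on $\boldsymbol t$.

On the cone $T^\nu$, the middle term of (3.3) equals $\sum_{a\le L_0}\nu_al_C^a$. The $l^a$ reduce to a basis of the $\mathbb Z_2$ flows that vanish on the legs. For fixed $T$, the pairs $(\nu,w)$ therefore list every assignment of species with zero or two fermions at each vertex, each exactly once. On a disk there is no $w$, and the cones alone do this.

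**Fermion lines are tropical data.** Let $I_{cC}(\boldsymbol t)=1$ if $\Theta_C=1$ and the maximizing left turn of the oriented curve $C$ occurs at the corner $c$ of $\Gamma$. Otherwise let $I_{cC}=0$. Denote by $c^+$ and $c^-$ the next corners clockwise and counterclockwise at the same vertex. For oriented curves, including boundary curves, define
$$N^{\mathsf R}_{CC'}=\epsilon_C\epsilon_{C'}\sum_cI_{cC}\,I_{c^-\bar C'},\qquad N^{\mathsf L}_{CC'}=\epsilon_C\epsilon_{C'}\sum_cI_{cC}\,I_{c^+\bar C'} . \tag{3.4}$$
By property 3, $N^{\mathsf R}_{CC'}=1$ exactly when a fermion that crosses $C$ from left to right can turn right and next cross $C'$ from left to right. The same holds for $N^{\mathsf L}$ with a left turn.

The chains and cycles of $N^{\mathsf R}+N^{\mathsf L}$ are thus the fermion lines, each appearing with both orientations. We orient open lines away from their incoming $\Psi$ leg. For closed lines we choose either orientation and any starting curve. Every fermionic curve is oriented as in its line. The symbol $\mathcal P$ orders a product along a line, with curves crossed later placed to the left.

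If the line $\rho$ makes $r_\rho$ right turns and $\tilde r_\rho$ left turns, the couplings combine into
$$W_w(\boldsymbol t)=\mathrm{sgn}(\pi)\,\lambda^{V-\sum_\rho(r_\rho+\tilde r_\rho)}\prod_{\rho\text{ open}}g^{r_\rho}\tilde g^{\tilde r_\rho}\prod_{\rho\text{ closed}}\big(-g^{r_\rho}\tilde g^{\tilde r_\rho}-g^{\tilde r_\rho}\tilde g^{r_\rho}\big). \tag{3.5}$$
Here $\pi$ is the pairing of $\Psi$ legs with $\bar\Psi$ legs. We set $W_w=0$ if an open line joins two legs of the same type.

### 3.3 The combinatorial amplitude

**The integrand.** Every partial amplitude of (3.1) is given by
$$\mathcal A=\sum_w\int d^E\boldsymbol t\;\mathcal K\int\prod_{a=1}^L\frac{d^D\ell_a}{\pi^{D/2}}\;\mathcal N_w\;e^{-\sum_C\alpha_C(P_C^2+m_C^2)}, \tag{3.6}$$
where
$$\mathcal N_w=W_w\prod_{\rho\text{ open}}\bar v\Big[\mathcal P\prod_{C\in\rho}(m+\not{P}_C)\Big]u\prod_{\rho\text{ closed}}\mathrm{tr}\Big[\mathcal P\prod_{C\in\rho}(m+\not{P}_C)\Big]. \tag{3.7}$$

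*Proof.* On the cone $T^\nu$, the $\alpha_C$ are Schwinger parameters with unit Jacobian. The numerator (3.7) is the product of Feynman rules for the diagram labeled by $(T,\nu,w)$, summed over the orientations of its closed lines. Indeed, reversing a closed line exchanges $g$ with $\tilde g$, reverses the order of the factors, and sends $P_C\to-P_C$. The trace is unchanged, since only even numbers of gamma matrices contribute and their trace is invariant under reversal. This accounts for the two terms in (3.5).

The sum over $(\nu,w)$ includes every assignment of species to $T$ once. After loop integration, this sum depends only on the dual fatgraph and its Schwinger parameters. The kernel does not depend on $(\nu,w)$, and its MCG translates add up to $1$. Each fatgraph is therefore counted once. ∎

**One vertex ordering.** For $\tilde g=0$ no sum remains, on any surface. A line that always turns right goes around a single marked point or puncture, crossing every curve that ends there. An open line entering at leg $j$ thus leaves at leg $j-1$, as observed in [4]. Let $n_\Psi$ be the number of such pairs of legs.

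Call an end of a curve a *$\Psi$-end* if it lies at one of these points $j$ or is a clockwise spiral. Take $\kappa_C$ to count the ends at the points $j$. Only $w=0$ contributes, and
$$\begin{aligned}\mathcal N={}&\lambda^V\Big(\frac g\lambda\Big)^{n_\Psi}\prod_{C\text{ with two }\Psi\text{-ends}}(1-\Theta_C)\ \prod_j\bar v_{j-1}\Big[\mathcal P\prod_{C\text{ from }j}\mathsf P_C\Big]u_j\\&\times\prod_{a=1}^{L_0}\Big(1-\nu_a-\nu_a\,\mathrm{tr}\Big[\mathcal P\prod_{C\text{ from }a}\mathsf P_C\Big]\Big).\end{aligned} \tag{3.8}$$
Here $\mathsf P_C=1-\Theta_C+\frac g\lambda\Theta_C(m+\not{P}_C)$, and $\nu_a(\boldsymbol t)$ is the step function of $\Delta_a(\boldsymbol t)$. The ordering $\mathcal P$ is now the order of curves around a point. This is the $\boldsymbol t$-independent path ordering of [4].

*Proof.* For a union of right-turning lines, the parity of a curve is the number of its ends at encircled points. Comparison with (3.3) shows that $w=0$ and that the encircled punctures are those with $\nu_a=1$. No curve can have both ends at encircled points, since it would be crossed twice.

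Conversely, suppose $w=0$ and no curve of $T^\nu$ has two $\Psi$-ends. Then each triangle has at most one corner at a $\Psi$-end, and the lines go around those corners. An open line with $k$ propagators has $k+1$ vertices, and a closed one has $k$. Substitution in (3.7) gives (3.8). ∎

**Loop integration.** Introduce a Grassmann variable $\theta_C$ for each fermionic curve that lights up, and a Grassmann vector $\xi_\rho^\mu$ for each open line. For distinct curves on the same line, let $s_{CC'}=+1$ if $\mathcal P$ places $C$ to the left of $C'$, and $-1$ if it places it to the right. Set $s_{CC'}=0$ otherwise. Define
$$\hat\alpha_{CC'}=\alpha_C\,\delta_{CC'}-\tfrac12s_{CC'}\theta_C\theta_{C'},\qquad j_C^\mu=\begin{cases}\theta_C\,\xi_\rho^\mu&C\text{ on the open line }\rho,\\0&\text{otherwise.}\end{cases} \tag{3.9}$$
The matrix $\hat\alpha$ is symmetric and has commuting entries. The corresponding Symanzik data are
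$$\begin{aligned}\hat\Lambda^{ab}&=\sum_{C,C'}\hat\alpha_{CC'}\,l_C^al_{C'}^b,\qquad \hat{\mathcal J}^a=\sum_{C,C'}\hat\alpha_{CC'}\,l_C^aK_{C'}-\tfrac12\sum_Cl_C^a\,j_C,\\ \hat{\mathcal Z}&=\sum_{C,C'}\hat\alpha_{CC'}\,K_C\!\cdot\!K_{C'}+\sum_C\big(\alpha_Cm_C^2-j_C\!\cdot\!K_C\big),\end{aligned} \tag{3.10}$$
together with $\hat{\mathcal U}=\det\hat\Lambda$ and $\hat{\mathcal F}_0=\hat{\mathcal J}^T\mathrm{adj}(\hat\Lambda)\,\hat{\mathcal J}$. Our main result is
$$\boxed{\ \mathcal A=\sum_w\int d^E\boldsymbol t\;\mathcal K\,W_w\,d^{\,n_c}\,\Big\langle\prod_\rho\mathcal P\prod_{C\in\rho}\Big(m+\frac{\partial}{\partial\theta_C}\Big)\,\frac{e^{\hat{\mathcal F}_0/\hat{\mathcal U}-\hat{\mathcal Z}}}{\hat{\mathcal U}^{D/2}}\Big\rangle_{\theta=0}\ } \tag{3.11}$$
Here $n_c$ counts the closed lines, and derivatives act from the left. To evaluate the bracket, write each monomial in $\xi$ with its lines in the same order as in $\prod_\rho$, and then replace
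$$\xi_\rho^{\mu_1}\cdots\xi_\rho^{\mu_r}\ \longrightarrow\ \bar v\,\gamma^{[\mu_1}\cdots\gamma^{\mu_r]}u$$
for each open line. The sum over $w$ has a single term if $\tilde g=0$ or if $\Sigma$ is a disk. Without external fermions, (3.11) contains no gamma matrices at all.

*Proof.* Let $Q$ map $\xi^{\mu_1}\cdots\xi^{\mu_r}$ to $\gamma^{[\mu_1}\cdots\gamma^{\mu_r]}$. The Clifford relation gives
$$\not{a}\,Q(f)=Q\big(c(a)f\big),\qquad c(a)=a\cdot\xi-a\cdot\partial_\xi .$$
For vectors $a_1,\dots,a_k$, put
$$G_i=\exp\Big(\sum_{j\ge i}\theta_j\,a_j\!\cdot\xi+\sum_{i\le j<j'}\theta_j\theta_{j'}\,a_j\!\cdot a_{j'}\Big),\qquad G_{k+1}=1 .$$
We have $-a_i\!\cdot\partial_\xi\,G_{i+1}=\sum_{j>i}\theta_j\,(a_i\!\cdot a_j)\,G_{i+1}$. Together with $\theta_i^2=0$, this gives
$$G_i=\big(1+\theta_i\,c(a_i)\big)G_{i+1}.$$
So $G_1$ is an ordered product of even operators applied to $1$, and $\partial/\partial\theta_i$ commutes with all of them except the $i$th. At $\theta_i=0$, the operator $m_i+\partial/\partial\theta_i$ turns that factor into $m_i+c(a_i)$. Applying these operators from the right, we find
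$$(m_1+\not{a}_1)\cdots(m_k+\not{a}_k)=Q\Big[\Big(m_1+\frac{\partial}{\partial\theta_1}\Big)\cdots\Big(m_k+\frac{\partial}{\partial\theta_k}\Big)G_1\Big]_{\theta=0}. \tag{3.12}$$

Apply (3.12) to each line of (3.7), with $a_j=P_C$. For a closed line we use $\mathrm{tr}\,Q(f)=d\,f(0)$, which sets its $\xi$ to zero. The exponentials of different lines are even, so they combine without signs. Together with the exponent of (3.6), they give
$$-\sum_{C,C'}\hat\alpha_{CC'}P_C\!\cdot\!P_{C'}+\sum_C\big(j_C\!\cdot\!P_C-\alpha_Cm_C^2\big)=-\hat\Lambda^{ab}\ell_a\!\cdot\ell_b-2\hat{\mathcal J}^a\!\cdot\ell_a-\hat{\mathcal Z}.$$
Inside each cone, $\hat\Lambda$ is a positive definite matrix plus an even nilpotent one. The ordinary Gaussian formula therefore applies, and it yields (3.11). ∎

**Photons.** The same argument covers massive QED in Feynman gauge. Take $N=1$, $\lambda=\tilde g=M=0$ and $g=e$. A QED diagram has exactly one fatgraph structure in which all lines turn right, so the sum over surfaces and orderings counts it once.

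Each vertex inserts a factor $\not{a}$ in (3.12), with its own $\theta$ and with $m_i=0$. For an external photon, $a$ is the polarization. For an internal photon curve, $a$ is a Gaussian vector with $\langle a^\mu a^\nu\rangle=\eta^{\mu\nu}$, which acts as an extra loop momentum with Schwinger parameter $\frac12$. Thus (3.11) holds with one more row and column in $\hat\Lambda$, and a factor $2^{-D/2}$, for each internal photon.

### 3.4 The cost of summing over species

The authors of [3] ask for tropical numerators that can be evaluated in polynomial time. Given the curves that light up and their momenta, (3.7) requires $O(E)$ matrix multiplications in fixed $D$. On the usual fan, the numerator is instead the sum of (3.8) over all $\nu$. No rewriting makes that sum efficient unless all counting problems in #P can be solved in polynomial time:

*Evaluating $\sum_\nu\mathcal N$, given a planar triangulation and rational momenta, is #P-hard. This holds already for $D=d=4$, $\tilde g=m=M=0$ and $g=\lambda=1$.*

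*Proof.* Counting the independent sets of a planar bipartite graph $H$ is #P-complete [17]. We reduce this problem to ours.

Take three external scalars with zero momentum. Put $\ell_a=y_a\hat n$ with $\hat n^2=1$, and set $y=0$ at the marked points. If $T$ is a simple graph, (3.8) gives
$$\sum_\nu\mathcal N=\sum_{\mathcal O}\prod_{a\in\mathcal O}z_a,\qquad z_a=-4(-1)^{\deg a/2}\prod_{a'\sim a}(y_a-y_{a'}). \tag{3.13}$$
Here $\mathcal O$ runs over sets of pairwise non-adjacent punctures, and $a'$ runs over the neighbors of $a$. The expression for $z_a$ applies when $\deg a$ is even, and $z_a=0$ when it is odd.

Embed $H$ in a simple triangulation of the disk, with its vertices at punctures. Subdivide every arc that is not an edge of $H$, and cone each resulting face from a new central puncture. Now $H$ is an induced subgraph. Since $H$ has no triangles, every puncture outside $H$ has a neighbor outside $H$.

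Next, for each $a\in H$, insert a trivalent puncture in a triangle at $a$. This produces a triangle whose only corner in $H$ is $a$. When this has been done for all $a$, insert one or two further punctures successively in such a triangle, so that $\deg a$ becomes even. Call the last one $a^*$. It is trivalent, and its only neighbor in $H$ is $a$.

Give the vertices of $H$ distinct positive integers $y_a$, and set $y=0$ at all other punctures except the $a^*$. Those other punctures each have a neighbor with $y=0$, so their $z$ vanishes. Each $a^*$ has odd degree, so its $z$ vanishes too. For $a\in H$, $z_a$ is a nonzero multiple of $y_a-y_{a^*}$, and we choose $y_{a^*}$ to make $z_a=1$.

The sum (3.13) now equals the number of independent sets of $H$. The construction takes polynomial time. ∎

On the complete fan, the terms of this sum occupy different regions of integration, just as the different diagrams do in (2.2).

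## 4 Examplitudes

We now evaluate the formulae in cases that can be compared by hand with Feynman rules. We write $[x]_+=\max(0,x)$.

### 4.1 Trees

Consider $\mathcal A(\bar\Psi_1,\Phi_2,\Psi_3,\Phi_4)$, which vanishes in the theory of [4]. The curves $C_{13}=1\,\mathsf Ry\mathsf L\,3$ and $C_{24}=2\,\mathsf Ly\mathsf R\,4$ have $\alpha_{13}=[-t]_+$ and $\alpha_{24}=[t]_+$. Both are fermionic. In each cone the line turns once in each direction, so $W=g\tilde g$.

With no loops, $\hat{\mathcal U}=1$ and $e^{-\hat{\mathcal Z}}=(1+\theta\,\xi\cdot P)\,e^{-\alpha(P^2+m^2)}$. Writing $p_{ij}=p_i+p_j$, (3.11) gives the expected result
$$\mathcal A=g\tilde g\;\bar v_1\left[\frac{m+\not{p}_{34}}{p_{34}^2+m^2}+\frac{m+\not{p}_{23}}{p_{23}^2+m^2}\right]u_3 .$$

### 4.2 One-loop

#### 4.2.1 Planar two-point

On the wheel fatgraph, with $+$ denoting a clockwise spiral, the curves starting at leg 1 are
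$$C_{10}^+=1\,\mathsf Ly_1(\mathsf Ry_2\mathsf Ry_1)^\infty,\qquad C_{10}^-=1\,\mathsf Ry_2(\mathsf Ly_1\mathsf Ly_2)^\infty,\qquad C_{11}=1\,\mathsf Ly_1\mathsf Ry_2\mathsf L\,1 .$$
Equation (3.2) gives $\Delta=t_1+t_2$ and
$$\alpha_{10}^+=[\min(t_1,\Delta)]_+,\qquad\alpha_{10}^-=[\min(-t_2,-\Delta)]_+,\qquad\alpha_{11}=[\min(t_1,-t_2)]_+ .$$
The other three curves follow from $1\leftrightarrow2$. The six cones fill the plane, and each is a different diagram. For external fermions we let $\kappa$ count ends at point 2.

| Cone | $W$ for $(\Phi_1,\Phi_2)$ | $W$ for $(\bar\Psi_1,\Psi_2)$ |
|---|---|---|
| $C_{10}^+,C_{20}^+$ | $-(g^2+\tilde g^2)$ | $\tilde g^2$ |
| $C_{10}^-,C_{20}^-$ | $\lambda^2$ | $g^2$ |
| $C_{11},C_{10}^+$ | $-\lambda(g+\tilde g)$ | $-g(g+\tilde g)$ |
| $C_{11},C_{10}^-$ | $\lambda^2$ | $g\lambda$ |
| $C_{22},C_{20}^+$ | $-\lambda(g+\tilde g)$ | $\tilde g\lambda$ |
| $C_{22},C_{20}^-$ | $\lambda^2$ | $-\tilde g(g+\tilde g)$ |

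For external scalars, the first cone is the fermion bubble, with momenta $\ell$ and $\ell+p$. Writing $\mathcal U=t_1+t_2$, we have
$$\hat\Lambda=\mathcal U-\theta_1\theta_2,\qquad\hat{\mathcal J}=\big(t_2-\tfrac12\theta_1\theta_2\big)p,\qquad\hat{\mathcal Z}=t_2p^2+m^2\mathcal U .$$
Its contribution to (3.11) is
$$-d(g^2+\tilde g^2)\int_0^\infty\frac{dt_1dt_2}{\mathcal U^{D/2}}\Big(m^2-\frac{D}{2\mathcal U}+\frac{t_1t_2\,p^2}{\mathcal U^2}\Big)e^{-t_1t_2p^2/\mathcal U-m^2\mathcal U}.$$
The factor in parentheses is the Gaussian average of $m^2-\ell\cdot(\ell+p)$, as required.

For external fermions, the second cone has a fermion of momentum $\ell$ with parameter $\alpha_f=-t_1$, and a scalar of momentum $\ell-p_2$ with parameter $\alpha_s=-t_2$. Now $\hat\Lambda=\mathcal U=\alpha_f+\alpha_s$ and $\hat{\mathcal J}=-\alpha_sp_2-\frac12\theta\xi$. We recover the self-energy with unequal masses,
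$$g^2\int_0^\infty\frac{d\alpha_fd\alpha_s}{\mathcal U^{D/2}}\;\bar v_1\Big(m+\frac{\alpha_s}{\mathcal U}\not{p}_2\Big)u_2\;e^{-\alpha_f\alpha_sp_2^2/\mathcal U-\alpha_fm^2-\alpha_sM^2}.$$

#### 4.2.2 Planar $n$-point

Take $n$ scalars of zero momentum, in the cone where $n$ clockwise spirals light up. Then $\hat{\mathcal U}=\mathcal U-B$, where $B=\sum_{i<j}\theta_i\theta_j$. The power $B^k/k!$ is the sum of all ordered monomials of degree $2k$. The bracket in (3.11) is therefore $\mathcal U^{-D/2}e^{-m^2\mathcal U}$ times
$$\sum_k(-1)^k\binom n{2k}m^{n-2k}\,\frac{(D/2)_k}{\mathcal U^k}, \tag{4.1}$$
with $(x)_k$ the rising factorial. This agrees with the Gaussian average of $\mathrm{tr}(m+\not{\ell})^n/d$. For $n=4$ and $m=0$ it equals $D(D+2)/(4\mathcal U^2)$.

The determinant printed in eqs. (3.14) and (3.17) of [4] gives zero in this case. Its matrix has vanishing diagonal and off-diagonal entries
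$$x_{ij}=1-q_{ij},\qquad q_{ij}=\frac{\omega_i\omega_j\,\eta^{\mu_i\mu_j}}{4\mathcal U},$$
and the prescription extracts the coefficient of $\omega_1\omega_2\omega_3\omega_4$. With $X=x_{12}x_{34}$, $Y=x_{13}x_{24}$ and $Z=x_{14}x_{23}$, the determinant is
$$X^2+Y^2+Z^2-2XY-2YZ-2ZX .$$
The coefficient of $q_{12}q_{34}$ is $4-2-2=0$, and the other two pairings cancel in the same way.

The term containing two metric tensors is independent of the external momenta, so it is missing for generic kinematics too. It carries the ultraviolet divergence of the fermion box in four dimensions. Equation (3.11) thus also corrects the massless formula.

#### 4.2.3 Non-planar two-point

For $\mathcal A(\Phi_1|\Phi_2)$, the surface is an annulus without punctures, and $w\in\mathbb Z_2$. The term $w=0$ is the scalar bubble. For $w=1$ both curves are fermionic, and the loop turns once in each direction. Hence $W=-2g\tilde g$, which vanishes for $\tilde g=0$ in agreement with (3.8).

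### 4.3 Planar two-loop two-point

Take two external scalars and the kite triangulation, whose arcs are $a1$, $a2$, $b2$, $b1$ and $ab$. Its four cones have weights $\lambda^4$, $-\lambda(g^3+\tilde g^3)$ (twice), and $-2g^2\tilde g^2$.

In the last cone, both punctures have clockwise spirals. By (3.3), the arc $ab$ is then scalar, and one fermion loop surrounds both punctures. Number the four fermionic curves in the order listed, and set the external momentum to zero. With
$$A=\alpha_{a1}+\alpha_{a2}+\alpha_{ab},\qquad B=\alpha_{b1}+\alpha_{b2}+\alpha_{ab},\qquad\chi=(\theta_1+\theta_2)(\theta_3+\theta_4),$$
we find
$$\hat\Lambda=\begin{pmatrix}A-\theta_1\theta_2&-\alpha_{ab}-\frac12\chi\\-\alpha_{ab}-\frac12\chi&B-\theta_3\theta_4\end{pmatrix}.$$
Writing $\mathcal U=AB-\alpha_{ab}^2$, its determinant is
$$\hat{\mathcal U}=\mathcal U-B\,\theta_1\theta_2-A\,\theta_3\theta_4-\alpha_{ab}\,\chi+\theta_1\theta_2\theta_3\theta_4 .$$
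The derivatives in (3.11) multiply the scalar integrand by
$$m^4-\frac{Dm^2}{2\mathcal U}\,(A+B+4\alpha_{ab})+\frac{D}{2\mathcal U^2}\Big(\frac D2AB+\alpha_{ab}^2\Big).$$

For comparison, the Dirac trace of this diagram is $d\,[(m^2-\ell_a^2)(m^2-\ell_b^2)-4m^2\ell_a\!\cdot\ell_b]$. Wick contraction with $\langle\ell_a^\mu\ell_b^\nu\rangle=\frac12(\Lambda^{-1})_{ab}\,\eta^{\mu\nu}$, where $\Lambda=\hat\Lambda|_{\theta=0}$, gives $d$ times the same expression.

## 5 Outlook

The spiral direction that the scalar theory discards is the bit needed to specify fermion parity around a puncture. Keeping it removes the sum over species in [4]. Since each curve then has a definite mass, the loop integrals can be done at once for massive fields. The same fan should be useful for the sum over even and odd punctures in the pion integrands of [5].

Two limitations remain. With both vertex orderings, surfaces other than the disk still require $2^{2h+b-1}$ terms, although this number is independent of the numbers of legs and punctures. Also, our polynomial-time statement concerns the numerator before loop integration. Expanding the derivatives in (3.11) can produce exponentially many terms in the number of fermion propagators.

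We have not treated self-interacting gauge bosons or constructed a stringy version of these integrals. For the latter, a natural starting point is to replace $\Theta_C$ in (3.8) by $1-u_C$, where $u_C$ are the variables of [1], and to test whether the result factorizes at finite $\alpha'$.
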